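\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
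\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\deq}{\mathrel{\mathop:}=}

\title{\bfseries Minimizers of the Bethe Free Energy Are Bayes Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bethe--Hessian describes the Bethe free energy of a sparse stochastic block model near its uninformative stationary point, and it detects communities down to the Kesten--Stigum threshold. The cavity method predicts that the global minimizer of the same function gives the exact posterior marginals, on both sides of that threshold. We prove this prediction for every block model with positive affinities, with any number of communities and any constant expected degrees. As usual, the symmetry between labels is broken by side information. We take it to be Gaussian, of any strength outside a countable set, so it may be arbitrarily weak. The conclusion holds for all near-minimizers at once.

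The proof has three parts. We order the limiting tree by a random height function and extract a system of messages from the remote past. We then show that such a system bounds the number of graphs on which a state can occur, which forces every near-minimizer to reproduce the local law of the planted labels. Finally, we vary the side information in two different ways to determine the norm of a near-minimizer and its overlap with the truth.
\end{abstract}

\section{Introduction}

Much of the theory of the sparse stochastic block model (SBM) has been guided by the predictions of Decelle, Krzakala, Moore and Zdeborov\'a \cite{DKMZ}. These predictions rest on one rule: the posterior marginals of the labels are given by the fixed point of belief propagation with the lowest Bethe free energy. The Kesten--Stigum threshold is the point where the uninformative fixed point becomes unstable. The information-theoretic threshold is the point where it stops being the global minimizer. With many communities the second threshold can come strictly earlier \cite{AS,BMNN}.

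The local half of this picture is now well understood. The Hessian of the Bethe free energy at the uninformative point is the Bethe--Hessian of Saade, Krzakala and Zdeborov\'a \cite{SKZ}. Stephan and Zhu \cite{SZ} showed that its negative outliers count the informative directions when the expected degree $d$ is at least $2$. Dong and McKenzie extended this to all $d>1$ \cite{DM1}, and then showed that the eigenvectors achieve weak recovery \cite{DM2}. These results do not give the optimal accuracy, and they do not reach below the Kesten--Stigum threshold. For both purposes one has to study the whole function.

\begin{definition}[Bethe free energy]\label{def:bethe}
Let $P$ be a symmetric $r\times r$ matrix with positive entries, and let $\pi$ be a positive probability vector on $[r]$. For probability vectors $b,b'$ on $[r]$, set
\[
\psi(b,b')\deq\max_\gamma\big\{\langle\gamma,\log P\rangle-I(\gamma)\big\},
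\]
where $\gamma$ ranges over couplings of $b$ and $b'$, $I(\gamma)$ is the mutual information, and $\log$ acts entrywise. Let $G=([n],E)$ be a graph with fields $Y_v\in\bR^r$. For \emph{beliefs} $b=(b_v)_{v\in[n]}$, each a probability vector on $[r]$, with average $\bar b$, define
\begin{equation}\label{eq:bethe}
\Phi(b)\deq\sum_v\big(H(b_v)+\langle b_v,\log\pi+Y_v\rangle\big)+\sum_{uv\in E}\psi(b_u,b_v)-\frac n2\,\bar b^\top P\bar b .
\end{equation}
The \emph{Bethe free energy} is $-\Phi$.
\end{definition}

Here $H$ is the entropy, and the last term accounts for the non-edges. The edge beliefs have been optimized out, so minimizing $-\Phi$ is the usual Bethe problem over the local marginal polytope. Its stationary points are the fixed points of belief propagation \cite{YFW}. In this paper we prove that its minimizers are asymptotically the posterior marginals (Theorem~\ref{thm:main}).

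The difficulty is that $\Phi$ is not concave, and in general it is neither an upper nor a lower bound for the log-likelihood. It counts labelings of a random cover of $G$ in expectation \cite{Von}, and those labelings need not correspond to anything on $G$ itself. A minimizer has $n$ free probability vectors with which to fit the noise in the graph. It may depend on $G$ in a completely nonlocal way, so its messages need not have the independence assumed in density evolution.

Our argument has three ideas. The first is to order the limiting tree by a random height function and to look at what the remote past reveals about each half-tree. This defines a system of messages. A conservation law computes its entropy functional exactly, and a mass transport inequality compares the result with the Bethe entropy of the beliefs. The conservation law is an information-theoretic form of the shift argument for threshold saturation in spatially coupled codes \cite{KRU,KYMP}. Conditioning on a random past is a familiar device in entropy theory \cite{Sew,AP}.

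The second idea turns these messages into a bound on the number of graphs. For messages with finitely many values this is a first moment computation, of the type behind Bowen's $f$-invariant \cite{Bow}, the entropy of Bordenave and Caputo \cite{BC}, and the inequalities for typical processes \cite{BS,BBS}. Our messages take infinitely many values, and rounding them destroys their recursion. We use a variational problem to select messages for which the rounding costs almost nothing. It follows that no beliefs can beat the true likelihood, and that beliefs which match it must generate labels with the planted local law.

The third idea connects such beliefs to the actual labels. Rescaling the side information, with its noise held fixed, determines their overlap with the truth. Adding side information generated from the beliefs themselves bounds their norm. These two numbers force the beliefs to be the posterior marginals.

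\section{Main result}

\subsection{The Stochastic Block Model}

Fix $P$ and $\pi$ as in Definition~\ref{def:bethe}, and fix $\lambda\ge0$. The data are generated in three steps.
\begin{enumerate}
\item The labels $\sigma_1,\dots,\sigma_n$ are drawn independently from $\pi$.
\item Given the labels, each pair $uv$ is an edge of $G$ with probability $P_{\sigma_u\sigma_v}/n$, independently.
\item Each vertex receives $Y_v=\lambda e_{\sigma_v}+\sqrt\lambda\,\xi_v$, where the $\xi_v$ are independent standard Gaussian vectors in $\bR^r$.
\end{enumerate}
The case $\lambda=0$ is the ordinary SBM. We write $d_a\deq(P\pi)_a$ and $d\deq\pi^\top P\pi$. The expected degrees $d_a$ need not be equal.

Given $\sigma_v=a$, the vector $Y_v$ has density $\re^{y(a)}$ with respect to $\omega_\lambda\deq\re^{-\lambda/2}N(0,\lambda I_r)$. Hence $(G,Y)$ has density $n^{-|E|}Z$, where
\[
Z\deq\sum_{\tau\in[r]^n}\prod_v\pi_{\tau_v}\re^{Y_v(\tau_v)}\prod_{uv\in E}P_{\tau_u\tau_v}\prod_{uv\notin E}\Big(1-\frac{P_{\tau_u\tau_v}}n\Big).
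\]
The posterior marginals are $p_v\deq\bP(\sigma_v=\cdot\mid G,Y)$.

\subsection{The planted tree}

The local limit of $(G,\sigma,Y)$ is the \emph{planted tree}. Its root label has law $\pi$, a vertex with label $a$ has independent Poisson$(P_{ac}\pi_c)$ numbers of children with each label $c$, and $Y$ is generated as above.

\subsection{Our result}

Earlier work on the rule of \cite{DKMZ} mostly concerns its distributional version, in which one optimizes over laws of independent messages. Coja-Oghlan, Krzakala, Perkins and Zdeborov\'a \cite{CKPZ} proved that this version gives the limit of $\frac1n\log Z$ under a convexity condition, which covers symmetric disassortative models. See \cite{DMo} for the obstacles without convexity. For two symmetric communities, belief propagation from a suitable initialization is optimal \cite{MNS,YP}, and the same holds for more communities when the signal is strong enough \cite{GP}. Coja-Oghlan and Perkins \cite{CP} showed that Gibbs measures on random factor graphs decompose into approximate fixed points. None of these results excludes other fixed points of the finite graph with equal or lower free energy. For dense $\mathbb Z_2$ synchronization, where the TAP free energy plays the role of $-\Phi$, Fan, Mei and Montanari \cite{FMM} identified the global minimizer at large signal strength; see also \cite{CFM}.

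\begin{theorem}\label{thm:main}
Fix $P$ and $\pi$ with positive entries. There is a convex function $\phi$ such that, for every $\lambda\geq0$, both $\frac1n\log Z$ and $\frac1n\max\Phi$ converge in probability to $\phi(\lambda)$.

Suppose that $\lambda>0$ is not one of the countably many points at which $\phi$ fails to be differentiable. Then for every $\delta>0$ there is $\kappa>0$ such that, with probability $1-o(1)$, all beliefs $b$ with $\Phi(b)\ge\max\Phi-\kappa n$ satisfy
\begin{equation}\label{eq:main}
\frac1n\sum_{v=1}^n\|b_v-p_v\|_2^2\le\delta .
\end{equation}
\end{theorem}

In the next two corollaries, $\lambda$ is as in the second part of the theorem.

\begin{corollary}\label{cor:opt}
Assigning to each vertex its most likely label under a minimizer of the Bethe free energy achieves the minimum expected misclassification rate, up to $o(1)$. Moreover, for every $\delta>0$ there is $\epsilon>0$ such that, with high probability, \eqref{eq:main} holds for the minimizers on every graph obtained from $G$ by adding or deleting at most $\epsilon n$ edges.
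\end{corollary}

The second corollary says that a labeling cannot imitate the planted labels locally without containing the optimal estimate. Distances between laws are measured in any fixed metric for weak convergence.

\begin{corollary}\label{cor:local}
For every $\delta>0$ there are $R$, $\epsilon>0$ and a function $f$ of labelled radius-$R$ neighborhoods such that the following holds with high probability. Let $\tau\in[r]^n$ be any labeling for which the empirical law of the radius-$R$ neighborhoods in $(G,\tau,Y)$ is within $\epsilon$ of that of the planted tree. Then the beliefs $b_v=f(B_R(v),\tau,Y)$ satisfy \eqref{eq:main}.
\end{corollary}

\begin{remark}
Some symmetry breaking is needed for \eqref{eq:main}, since in a symmetric model with $\lambda=0$ every $p_v$ is uniform. By a diagonal argument, one may let $\lambda\to0$ slowly with $n$ along nonexceptional values. The exceptional values are the first-order phase transitions, where two distinct minimizers are expected.
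\end{remark}

\begin{remark}
We do not give an efficient way to find a minimizer, and in the hard phase none is believed to exist. The theorem does show that an optimal estimate can be recognized efficiently, by comparing $\Phi(b)/n$ with the constant $\phi(\lambda)$.
\end{remark}

\section{Messages on the limiting tree}\label{sec:tree}

Let $(T,o)$ be a unimodular random tree \cite{AL} with vertex labels $x_v$. A fixed function $z_v$ of $x_v$ is called the \emph{visible} label. We need two cases. In the first, the degrees are bounded and there are finitely many labels. The second is the planted tree, with $x=(\sigma,Y)$ and $z=Y$, where entropies of $Y$ are taken with respect to $\omega_\lambda$.

In this section and the next, $k$ is the degree of $o$ and $d=\bE k>0$. We add two kinds of independent randomness. The neighbors of each vertex are put in a uniformly random order. Each edge receives an increment $j_{uv}=-j_{vu}$ with a smooth, even, compactly supported density $g$. The \emph{height} $\hgt(v)$ is the sum of the increments along the path from the root to $v$.

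The edge-rooted law is given by $\vec\bE f=d^{-1}\bE\sum_{w\sim o}f(o,w)$. Deleting the root edge leaves two labelled half-trees, $\fh$ at $w$ and $\fh'$ at $o$, which are exchangeable by unimodularity. Set
\[
C\deq I(\fh;\fh').
\]
On the planted tree, $C=I(\sigma_o;\sigma_w)<\infty$.

\begin{definition}
A \emph{message} $A$ is a measurable function of a half-tree, identified with the $\sigma$-algebra it generates modulo null sets. We write $U\le A$ if $U$ is a function of $A$. The message $\sT A$ consists of the visible label at the root of the half-tree and the ordered list of the values of $A$ on the half-trees of its children. We call $A$ \emph{closed} if $\sT A\le A$.
\end{definition}

Under the edge-rooted law, $A$ and $A'$ denote the values on $\fh$ and $\fh'$, and $\nu_A$ is their common law. Under the vertex-rooted law, $A_1,\dots,A_k$ are the values on the branches at $o$. Define
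\begin{align}
V(A)&\deq\bE\,\KL\big(\Law(A_1,\dots,A_k\mid z_o,k)\,\big\|\,\nu_A^{\otimes k}\big),\nonumber\\
\Sigma(A)&\deq H(z_o,k)-\bE\log k!+\frac d2\log\frac d\re-V(A)+\frac d2I(A;A').\label{eq:Sigma}
\end{align}
We write $V_z$ and $\Sigma_z$ when the visible label needs to be specified.

\begin{lemma}\label{lem:calculus}
Suppose that $C<\infty$, or that the degrees are bounded and all labels and messages involved take finitely many values.
\begin{enumerate}
\item We have $V(A)\le dC$.
\item If $U\le A=\sT U$, then $\Sigma(U)-\Sigma(A)=\TC+\frac d2I(A;A'\mid U,U')$. Here $\TC\ge0$ is the divergence of the law of $(A_1,\dots,A_k)$ from the product of its marginals, conditionally on $(z_o,k,U_1,\dots,U_k)$.
\item If $A$ is closed, then $\sT A$ is closed and $\Sigma(\sT A)\le\Sigma(A)$.
\item If $A$ is closed and $U\le A$, then $\Sigma(U)\le\Sigma(A)+\frac d2I(A;A'\mid U,U')$.
\end{enumerate}
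\end{lemma}

\begin{proof}
Let $U\le A$. By the chain rule, $V(A)-V(U)$ is the expected sum over $i\le k$ of the divergence of $\Law(A_i\mid z_o,k,U_1,\dots,U_k,A_1,\dots,A_{i-1})$ from $\nu_A(\cdot\mid U_i)$. Dropping $A_1,\dots,A_{i-1}$ from the conditioning lowers the sum by $\TC$. Conditioning on all the other $A_l$ can only raise it. After either change the sum is $d$ times an edge-rooted quantity, so
\begin{equation}\label{eq:vertex}
V(A)-V(U)=\TC+d\,I(A;\sT U'\mid U)\le d\,I(A;\sT A'\mid U).
\end{equation}
Taking $U$ trivial gives (1). The chain rule and exchangeability also give
\begin{equation}\label{eq:edge}
\begin{split}
I(A;A')-I(U;U')&=2I(A;A'\mid U)-I(A;A'\mid U,U')\\
&=2I(A;U'\mid U)+I(A;A'\mid U,U').
\end{split}
\end{equation}
For (2), combine the equality in \eqref{eq:vertex} with the first line of \eqref{eq:edge}. For (3), take $U=\sT A$ and combine the inequality in \eqref{eq:vertex} with the second line; closedness follows because $\sT$ is monotone. For (4), use the inequality in \eqref{eq:vertex}, the relation $\sT A'\le A'$, and the first line.
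\end{proof}

The \emph{past entropy} of the labels is
\[
h\deq H\big(x_o\bigm|T,\ z,\ j,\ (x_v:\hgt(v)<0)\big).
\]
For $t\in\bR$, let $A^t$ be the message that records the shape, the increments and the visible labels of the half-tree, together with $x_v$ for all $v$ with $\hgt(v)<t$. Here heights are measured from the root of the half-tree. The \emph{tail message} is $A^*\deq\bigcap_tA^t$.

\begin{proposition}\label{prop:tail}
If $C<\infty$, then $A^*$ is closed and
\[
\Sigma_z(A^*)=\Sigma_x(\fh)-h .
\]
\end{proposition}

\begin{proof}
The increments are bounded, so $\sT A^*\le A^t$ for every $t$. Thus $A^*$ is closed.

Let $x_o^s$ equal $z_o$ for $s\le0$ and $x_o$ for $s>0$. Let $j_1,\dots,j_k$ be the increments at $o$, and put
\begin{align*}
v_k^s(t_1,\dots,t_k)&\deq\bE\Big[\KL\Big(\Law(A_1^{t_1},\dots,A_k^{t_k}\mid x^s_o,k)\,\Big\|\bigotimes_i\nu_{A^{t_i}}\Big)\Bigm|k\Big],\\
W(s)&\deq\bE\,v^s_k(s-j_1,\dots,s-j_k)-H(x_o^s,k),\\
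\iota(s,t)&\deq I\big(A^t;(A^s)'\big).
\end{align*}
The function $\iota$ is symmetric and bounded by $C$.

A finite divergence is continuous along increasing or decreasing families of $\sigma$-algebras. Under a product measure, the intersection of decreasing product $\sigma$-algebras is the product of the intersections, modulo null sets. Therefore
\[
W(+\infty)=V_x(\fh)-H(x_o,k),\qquad W(-\infty)=V_z(A^*)-H(z_o,k),
\]
while $\iota$ tends to $C$ at $(+\infty,+\infty)$ and to $C^*\deq I(A^*;(A^*)')$ at $(-\infty,-\infty)$.

Away from $s=0$, the function $W$ is smooth, because each argument of $v^s_k$ is convolved with $g$. At $s=0$ it jumps by
\[
I\big(x_o;(j_i,A_i^{-j_i})_{i\le k}\bigm|z_o,k\big)-H(x_o\mid z_o,k)=-h .
\]
To compute its derivative, apply the chain rule with the $i$th branch last. The only part of $v^s_k$ that depends on $t_i=t$ is then the conditional divergence of $A_i^t$ from $\nu_{A^t}$, given $x_o^s$, $k$ and the other branches. These data, with the other increments, make up the message $A^s$ sent from $o$ to its $i$th neighbor. Summing over $i$ gives
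\[
W'(s)=d\int g'(s-t)\,\iota(s,t)\,\mathrm dt\qquad(s\ne0).
\]
Integrate over $s\in[-N,N]$. The square $[-N,N]^2$ contributes zero, since $g'$ is odd and $\iota$ is symmetric. What remains are two regions of bounded size near $(N,N)$ and $(-N,-N)$, over which $g'(s-t)$ integrates to $\frac12$ and $-\frac12$. Letting $N\to\infty$ yields
\[
W(+\infty)-W(-\infty)=-h+\frac d2(C-C^*),
\]
which is the claim.
\end{proof}

We next bound $h$ from below. For $R\ge1$, let $B\deq B_R(o)$, and for an edge $e=uw$ let $B_e\deq B_R(u)\cap B_R(w)$. For jointly unimodular labelings $x,y$ that are independent of the increments given $T$, define
\[
H_R(x\mid y)\deq H(x_B\mid B,y_B)-\frac d2H(x_{B_e}\mid B_e,y_{B_e}).
\]
The second term is computed at the root edge. In the next lemma $y$ is arbitrary, and $x$ is either finitely valued given $y$ or a Gaussian observation of a finitely valued labeling.

\begin{lemma}\label{lem:euler}
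We have
\[
H_R(x\mid y)\le H\big(x_o\bigm|B,\ y_B,\ j_B,\ (x_v:v\in B,\ \hgt(v)<0)\big).
\]
In particular, if $y_v$ determines $z_v$, then $\limsup_RH_R(x\mid y)\le h$.
\end{lemma}

\begin{proof}
Expand both entropies by the chain rule, in order of increasing height. For a ball $K$ around a vertex or an edge, and for $v\in K$, let $\ell(v,K)$ be minus the logarithm of the conditional density of $x_v$, given $K$, $y_K$, the increments in $K$ and the labels $x$ at lower vertices of $K$. Moving the root to $v$ by mass transport gives
\[
H_R(x\mid y)=\bE\Big[\sum_{u\in B}\ell(o,B_R(u))-\sum_{e:\,o\in B_e}\ell(o,B_e)\Big].
\]
For $u\in B\setminus\{o\}$, let $e(u)$ be the first edge on the path from $u$ to $o$. These are exactly the edges in the second sum, and $B_{e(u)}\subseteq B_R(u)$. Conditioning reduces entropy, so
\[
\bE\sum_{u\in B\setminus\{o\}}\big(\ell(o,B_R(u))-\ell(o,B_{e(u)})\big)\le0 .
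\]
Only the term $u=o$ remains. For the last assertion, replace $y_B$ by $z_B$ in the bound and use martingale convergence.
\end{proof}

Suppose now that $T$ carries beliefs $b_v$. The optimal coupling $\gamma(b,b')$ in Definition~\ref{def:bethe} is unique and continuous in $(b,b')$, by strict concavity. A \emph{sample from $b$} is a labeling $\tau$ which, given $T$ and all its labels, is the tree-indexed Markov chain with pair marginals $\gamma(b_u,b_v)$ and vertex marginals $b_v$. The \emph{Bethe entropy} is
\[
S(b)\deq\bE H(b_o)-\frac d2\,\vec\bE\,I(\gamma(b_o,b_w)).
\]
If $y$ is any part of these labels that includes $b$, then
\begin{equation}\label{eq:HRS}
H_R(\tau\mid y)=S(b)\qquad\text{for every }R.
\end{equation}
Indeed, the entropy of the chain on a subtree is the sum of its vertex entropies minus the sum of its edge informations. Each vertex or edge lies in exactly one more vertex ball than edge balls, so mass transport gives \eqref{eq:HRS}.

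\section{Upper bounds from closed messages}

In this section the degrees are bounded and there are finitely many labels. Let $\cA=(\cA_n)$ be a sequence of sets of pairs $(G,z)$, where $G$ is a graph on $[n]$ of uniformly bounded degree and $n$ runs through a subsequence. We say that $\cA$ \emph{models} $(T,x)$ if each pair has a labeling $x$ with visible part $z$, such that the empirical neighborhood law of $(G,x)$ converges to the law of $(T,x)$, uniformly over $\cA_n$. The \emph{weight} of $\cA$ is
\[
s(\cA)\deq\limsup_{n}\frac1n\log\sum_{(G,z)\in\cA_n}n^{-|E(G)|}.
\]
We assume throughout the section that $\cA$ models $(T,x)$.

\begin{lemma}\label{lem:count}
If $U$ takes finitely many values, then $s(\cA)\le\Sigma(U)+d\,H(U\mid\sT U)$.
\end{lemma}

\begin{proof}
By approximation, we may assume that $U$ depends on finitely many levels of the half-tree. Given $(G,z)\in\cA_n$, choose orderings and increments at random and evaluate $U$ on every directed edge, with an arbitrary value near short cycles. The \emph{type} of a vertex consists of its visible label and its ordered lists of incoming and outgoing messages. By the law of large numbers, for at least half of the $\prod_v\deg(v)!$ orderings, some choice of increments makes the empirical law of the types $o(1)$-close to its law on $T$.

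We count the graphs with orderings and types that arise in this way. The number of type sequences is at most $\re^{nH(\mathrm{type})+o(n)}$, and
\[
H(\mathrm{type})\le H(z_o,k)+dH(U)-V(U)+dH(U\mid\sT U).
\]
Given the types, a half-edge with outgoing and incoming messages $(a,c)$ must be matched to one with $(c,a)$. By Stirling's formula, the number of such matchings is at most
\[
n^{|E|}\exp\Big(\frac{dn}2\Big(\log\frac d\re-H(U,U')\Big)+o(n)\Big).
\]
Multiply the two bounds, divide by the number of orderings, and use $H(U,U')=2H(U)-I(U;U')$.
\end{proof}

Our goal is to remove both the finiteness assumption and the error term when the message is closed. Assume that $C<\infty$. Let $K$ be the pair formed by the first $R$ levels of $\fh$ and $\fh'$, with labels $x$ and without increments. It takes values in a finite set $\cK$. By the chain rule, $I(\fh;\fh'\mid K)$ is at most $C$ minus the information between the two truncated half-trees. Hence
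\begin{equation}\label{eq:separate}
I(\fh;\fh'\mid K)\longrightarrow0\qquad\text{as }R\to\infty .
\end{equation}

For a message $A$ and $c\in\cK$, let $X^A_c\deq\vec\bP(K=c\mid A)$. Fix $t,\eta\in(0,\frac14)$. Let $\vartheta(u)=u\log(u/t)-u+t$ for $u\le t$, and $\vartheta(u)=0$ for $u>t$. This function is convex and takes values in $[0,t]$. Define
\[
\Psi(A)\deq2I(A;A'\mid K)+4\,\vec\bE\sum_{c}\vartheta(X_c^A)+2\eta\,I(K;A).
\]
Each of the three terms is nonnegative and nondecreasing in $A$.

Given $t'\in[t/(1+\eta),t]$, divide $[0,1]$ into cells at the points $t'(1+\eta)^i$, $i\ge0$. Let $Q$ record the cell of each coordinate of $X^A$. Let $D_0$ be trivial, let $D_{i+1}\deq(Q,\sT D_i)$, and let $D$ be the increasing limit of the $D_i$. We call $D$ the \emph{rounding} of $A$. It is closed, and if $A$ is closed then $D\le A$.

\begin{lemma}\label{lem:round}
If $A$ is closed and $D$ is its rounding, then
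\[
I(A;A'\mid D,D')\le\Psi(A)-\Psi(D)-\eta\,I(K;A\mid D).
\]
\end{lemma}

\begin{proof}
Call $c$ \emph{small} if $X^A_c<t'$, an event determined by $D$. Set $L(c)=1$ if $c$ is small, and $L(c)=X_c^A/X_c^D$ otherwise. Since $X^D=\vec\bE[X^A\mid D]$, we have $\vec\bE[L(c)\mid D]=1$ and $(1+\eta)^{-1}\le L\le1+\eta$. Define $L'$ in the same way on the other half-tree.

Let $\mathsf P$ be the law of $(K,D,D',A,A')$. Let $\mathsf M$ be the law under which $(K,D,D')$ is unchanged, and $A,A'$ are conditionally independent with laws $L(K)\,\mathsf P(\mathrm dA\mid D)$ and $L'(K)\,\mathsf P(\mathrm dA'\mid D')$. Bayes' rule gives $\mathsf P(\mathrm dA\mid K,D)=(X^A_K/X_K^D)\,\mathsf P(\mathrm dA\mid D)$. Therefore
\[
\theta\deq\KL(\mathsf P\|\mathsf M)=I(A;A'\mid K)-I(D;D'\mid K)+2\,\vec\bE\sum_{c\text{ small}}X_c^A\log\frac{X^A_c}{X^D_c}.
\]
The last expectation equals $\vec\bE\sum_{c\text{ small}}(\vartheta(X_c^A)-\vartheta(X_c^D))$. By Jensen's inequality, it does not decrease if we sum over all $c$. Thus
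\begin{equation}\label{eq:theta}
2\theta\le\Psi(A)-\Psi(D)-2\eta\,I(K;A\mid D).
\end{equation}

Now forget $K$, and write $\langle\cdot\rangle$ for the average over $c\sim\mathsf P(K=\cdot\mid D,D')$. Let $\mathsf N_0$ be the law under which, given $(D,D')$, the messages are independent with laws $\mathsf P(\mathrm dA\mid D)$ and $\mathsf P(\mathrm dA'\mid D')$. Then $\mathsf M$ has density $\langle LL'\rangle$ with respect to $\mathsf N_0$. Let $\mathsf N$ have density $\langle L\rangle\langle L'\rangle$. This is a probability law under which $A$ and $A'$ are conditionally independent given $(D,D')$. By data processing and the Donsker--Varadhan inequality,
\[
I(A;A'\mid D,D')\le\KL(\mathsf P\|\mathsf N)\le\theta+\bE_{\mathsf P}\log\frac{\mathrm d\mathsf M}{\mathrm d\mathsf N}
\le2\theta+\log\bE_{\mathsf M}\frac{\mathrm d\mathsf M}{\mathrm d\mathsf N}\le2\theta+\chi^2(\mathsf M\|\mathsf N).
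\]
By Cauchy--Schwarz and $|L'-1|\le\eta$,
\[
\chi^2(\mathsf M\|\mathsf N)=\bE_{\mathsf N_0}\frac{(\langle LL'\rangle-\langle L\rangle\langle L'\rangle)^2}{\langle L\rangle\langle L'\rangle}
\le(1+\eta)^2\eta^2\,\vec\bE\sum_cX_c^D(L(c)-1)^2 .
\]
We have $(u-1)^2\le2(1+\eta)(u\log u-u+1)$ for $0\le u\le1+\eta$. Hence the right-hand side is at most $2(1+\eta)^3\eta^2I(K;A\mid D)\le\eta I(K;A\mid D)$. Combining this with \eqref{eq:theta} proves the lemma.
\end{proof}

\begin{proposition}\label{prop:closed}
If $C<\infty$, then $s(\cA)\le\Sigma(A_0)$ for every closed message $A_0$.
\end{proposition}

\begin{proof}
Fix $\epsilon>0$. Using \eqref{eq:separate}, choose $R$, and then $t$ and $\eta$, so that $\frac d2\Psi\le\epsilon$ for all messages. The functional $J\deq\Sigma+\frac d2\Psi$ is bounded below by Lemma~\ref{lem:calculus}(1). Given $\kappa>0$, choose a closed $A$ for which $J(A)$ is within $\kappa$ of the infimum over closed messages. Let $D$ be its rounding, for any choice of $t'$.

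Lemma~\ref{lem:calculus}(3),(4) and Lemma~\ref{lem:round} give
\begin{equation}\label{eq:descent}
\Sigma(\sT D)\le\Sigma(D)\le J(A)-\frac d2\Psi(D)-\frac{d\eta}2I(K;A\mid D).
\end{equation}
In particular, $\Sigma(D)\le\Sigma(A_0)+\epsilon+\kappa$. Since $\Psi(\sT D)\le\Psi(D)-2\eta I(K;D\mid\sT D)$, it also follows from \eqref{eq:descent} that $J(\sT D)\le J(A)-\frac{d\eta}2I(K;A\mid\sT D)$. The message $\sT D$ is closed, so the choice of $A$ and Pinsker's inequality give
\[
I(K;A\mid\sT D)\le\frac{2\kappa}{d\eta},\qquad\vec\bE\|X^A-X^{\sT D}\|_1=O(\kappa^{1/2}).
\]
The implied constants in this proof depend only on $d,|\cK|,t,\eta$.

By averaging over $t'$, we can choose it so that, except with probability $O(\kappa^{1/4})$, no coordinate of $X^A$ is within $\kappa^{1/4}$ of a division point. Then $X^A$ and $X^{\sT D}$ lie in the same cells with probability $1-O(\kappa^{1/4})$. By Fano's inequality, $H(Q\mid\sT D)\to0$ as $\kappa\to0$.

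Finally, each $D_i$ takes finitely many values, and $H(D_i\mid\sT D_i)=H(Q\mid\sT D_i)$ for $i\geq 1$. Apply Lemma~\ref{lem:count} to $D_i$ and let $i\to\infty$ to obtain
\[
s(\cA)\le\Sigma(D)+dH(Q\mid\sT D).
\]
Now let $\kappa\to0$, and then $\epsilon\to0$.
\end{proof}

We now apply this to beliefs. For a finitely valued labeling $y$, let $U_R$ be the message consisting of the first $R$ levels of the half-tree with labels $y$, and put $\Sigma^R(y)\deq\Sigma_y(U_R)$. Then $U_R\le U_{R+1}=\sT U_R$, so $\Sigma^R(y)$ is nonincreasing in $R$ by Lemma~\ref{lem:calculus}(2). Expanding \eqref{eq:Sigma} gives
\begin{equation}\label{eq:SigmaR}
\Sigma^R(y)=H(B,y_B)-\frac d2H(B_e,y_{B_e})-\bE\log k!+\frac d2\log\frac d\re .
\end{equation}

\begin{corollary}\label{cor:entropy}
Suppose that $x=(z,b)$ includes beliefs and that $C<\infty$. Let $\tau$ be a sample from $b$. Then, for every $R$,
\[
s(\cA)+S(b)\le\Sigma^R(z,\tau).
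\]
\end{corollary}

\begin{proof}
Let $y=(z,\tau)$. Computing $\Sigma^R(x,\tau)$ in two ways from \eqref{eq:SigmaR}, and using \eqref{eq:HRS}, gives
\[
\Sigma^R(y)-S(b)=\Sigma^R(x)-H_R(x\mid y).
\]
As $R\to\infty$, we have $\Sigma^R(x)\to\Sigma_x(\fh)$. By Lemma~\ref{lem:euler}, the lower limit of the right-hand side is at least $\Sigma_x(\fh)-h$. By Propositions~\ref{prop:tail} and~\ref{prop:closed}, this equals $\Sigma_z(A^*)\ge s(\cA)$. The left-hand side is nonincreasing in $R$, so the bound holds for each $R$.
\end{proof}

The assumption $C<\infty$ can be arranged by deleting a few edges.

\begin{lemma}\label{lem:perc}
Suppose that $s(\cA)>-\infty$. Keep each edge of $T$ independently with probability $\beta$, and let $C(\beta)$ be the value of $C$ for the cluster of the root. Then $C(\beta)<\infty$ for almost every $\beta\in(0,1)$.
\end{lemma}

\begin{proof}
Along a subsequence, $\cA_n$ contains at least $n^m\re^{-O(n)}$ pairs with the same number $m=\Theta(n)$ of edges. Choose one uniformly, with its labeling $x$, and list its edges $e_1,\dots,e_m$ in random order with random orientations. Since $H(x)=O(n)$ and $\log m!=m\log n-O(n)$,
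\[
\sum_{i=1}^m\big(\log n^2-H(e_i\mid x,e_1,\dots,e_{i-1})\big)=O(n).
\]
The $i$th term is the conditional divergence of $e_i$ from a uniform pair of vertices. Take $i=\lceil\beta m\rceil$, and map a pair of vertices to their labelled radius-$R$ neighborhoods in the graph with edges $e_1,\dots,e_{i-1}$. For a uniform pair, the image law converges to a product law. For $e_i$, it converges to the law of the two truncated half-trees of the percolated tree. By data processing and lower semicontinuity, the lower limit of the $i$th term is at least their mutual information. Letting $R\to\infty$, it is at least $C(\beta)$. Fatou's lemma now gives $\int_0^1C(\beta)\,\mathrm d\beta<\infty$.
\end{proof}

\section{Passing from the tree to the block model}

We return to the SBM. A \emph{limit point} consists of events of probability $\re^{-o(n)}$, along a subsequence, and beliefs $b$ defined on these events, such that the following hold uniformly on the events.
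\begin{enumerate}
\item The empirical neighborhood law of $(G,\sigma,\xi,b)$ converges to a law $\mu$ under which $(T,\sigma,\xi)$ is the planted tree with its noise.
\item $|E|/n\to d/2$, the average $\frac1n\sum_v\|\xi_v\|^2$ is bounded, and $\frac1n\log Z$ converges to a number $\ell$.
\end{enumerate}
The beliefs lie in a compact set, and $(G,\sigma,\xi)$ converges locally in probability. Hence, by tightness, any events with beliefs whose probabilities do not tend to zero contain a limit point. Given countably many such sequences of events, a diagonal choice gives a limit point whose $i$th event is contained in one from the $i$th sequence.

Let $\tau$ be a sample from $b$ under $\mu$, and let $\alpha$ be the law of $\tau_o$. Then $\Phi(b)/n$ converges to
\begin{equation}\label{eq:Phimu}
\Phi(\mu)\deq S(b)+\cE(\tau),\qquad
\cE(\tau)\deq\bE\big[\log\pi_{\tau_o}+Y_o(\tau_o)\big]+\frac d2\,\vec\bE\log P_{\tau_o\tau_w}-\frac12\alpha^\top P\alpha .
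\end{equation}

\begin{proposition}\label{prop:calibration}
Every limit point satisfies $\Phi(\mu)\le\ell$. If equality holds, then $(T,\tau,Y)$ has the law of the planted tree.
\end{proposition}

\begin{proof}
We first discretize, with errors $o_\epsilon(1)$ that vanish as a parameter $\epsilon$ tends to zero. Partition $\bR^r$ into small boxes covering a large cube, together with the complement of the cube. (If $\lambda=0$, use a single part.) Let $z_v$ be the part containing $Y_v$, and set $w(z,a)\deq\pi_a\bP(Y_v\in z\mid\sigma_v=a)$. For a suitable partition,
\[
\bE\max_a\big|\log w(z_o,a)-\log\pi_a-Y_o(a)-\log\omega_\lambda(z_o)\big|\le\epsilon .
\]
Put $\bar c\deq\bE\log\omega_\lambda(z_o)$. Integrating the density $n^{-|E|}Z$ over the event of the limit point shows that the pairs $(G,z)$ occurring on it satisfy
\[
\sum_{(G,z)}n^{-|E|}\ge\re^{-n(\ell+\bar c)-o(n)}.
\]

For each pair, choose one set of beliefs that occurs with it, and round them to a fine finite net, by a rule that is continuous $\mu$-almost everywhere. Delete all edges at vertices of degree above a large constant. Then percolate, with $\beta$ close to $1$ chosen by Lemma~\ref{lem:perc}, keeping one typical outcome for each pair. Each of these two steps deletes at most $\epsilon n$ edges. It therefore lowers the weighted count by a factor of at most
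\[
\sum_{i\le\epsilon n}\binom{n^2}in^{-i}\le\re^{n\epsilon\log(\re/\epsilon)+o(n)}.
\]
We obtain a family $\cA$ with $s(\cA)\ge-\ell-\bar c-o_\epsilon(1)$. It models a tree of bounded degree with finitely many labels $(z,b^\epsilon)$ and $C<\infty$, and $S(b^\epsilon)=S(b)+o_\epsilon(1)$.

On this tree, let $\tau^\epsilon$ be a sample from $b^\epsilon$ and let $y=(z,\tau^\epsilon)$. For the rest of the proof, $\alpha$ is the law of $y_o$, we regard $P$ as a matrix indexed by the values of $y$, and $\Gamma(a,c)\deq\bE\sum_{u\sim o}\mathbf 1\{y_o=a,\ y_u=c\}$. Set
\[
\cE^\epsilon\deq\langle\alpha,\log w\rangle+\tfrac12\langle\Gamma,\log P\rangle-\tfrac12\alpha^\top P\alpha=\cE(\tau)+\bar c+o_\epsilon(1).
\]
Given $y_o=a$, compare the numbers of neighbors with each label $c$ to independent Poisson variables with means $\Gamma(a,c)/\alpha_a$. Let $\Delta_1$ be the resulting conditional divergence. By \eqref{eq:SigmaR},
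\[
\Sigma^1(y)=H(\alpha)+\frac12\sum_{a,c}\Gamma(a,c)\log\frac{\re\,\alpha_a\alpha_c}{\Gamma(a,c)}-\Delta_1 .
\]
Hence $\Sigma^1(y)+\cE^\epsilon=-\Delta_1-\Delta_2-\Delta_3$, where $\Delta_2\deq\KL(\alpha\|w)$ and
\[
\Delta_3\deq\frac12\sum_{a,c}\Big(\Gamma(a,c)\log\frac{\Gamma(a,c)}{\alpha_aP_{ac}\alpha_c}-\Gamma(a,c)+\alpha_aP_{ac}\alpha_c\Big)\ge0 .
\]
Corollary~\ref{cor:entropy} now gives, for every $R$,
\begin{equation}\label{eq:slack}
\Delta_1+\Delta_2+\Delta_3+\big(\Sigma^1(y)-\Sigma^R(y)\big)\le\ell-\Phi(\mu)+o_\epsilon(1).
\end{equation}
All four terms on the left are nonnegative, so $\Phi(\mu)\le\ell$.

Suppose that equality holds. Then all four terms tend to zero with $\epsilon$. We claim that, for each $R$, the law of $(B_R(o),y)$ is within total variation distance $o_\epsilon(1)$ of the corresponding law for the planted tree with labels $(z,\sigma)$. For $R=1$, this follows from the bounds on $\Delta_1,\Delta_2,\Delta_3$ and Pinsker's inequality.

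For the inductive step, write $U=U_R$ and $A=U_{R+1}$. The ball of radius $R+1$ is obtained from the ball of radius $R$ by extending each branch $U_i$ to $A_i$. Compare this with extending the branches independently, each by the kernel $\Law(A\mid U,U')$. The divergence between the two laws is
\[
\TC+d\,I(A;A'\mid U,U')\le2\big(\Sigma^R(y)-\Sigma^{R+1}(y)\big)=o_\epsilon(1),
\]
by Lemma~\ref{lem:calculus}(2). On the planted tree the two laws agree. The kernel is determined by the law of $(A,U')$, which is a ball of radius $R$ with a marked neighbor. By the inductive hypothesis and the uniform integrability of the degrees, it is close on average to the planted kernel. This proves the claim.

As $\epsilon\to0$, the discretized tree with labels $y$ converges in law to $(T,Y,\tau)$. Thus the latter is the planted tree.
\end{proof}

Applying the first assertion to a maximizer of $\Phi$, we obtain that for every $\delta>0$,
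\begin{equation}\label{eq:upper}
\bP(\max\Phi>\log Z+\delta n)\longrightarrow0 .
\end{equation}

\section{The limiting free energy}

Let $h(\lambda)$ be the past entropy of the planted tree, with $Y$ visible. Define
\begin{equation}\label{eq:phi}
\phi(\lambda)\deq h(\lambda)+\cE(\sigma)=h(\lambda)+\lambda-H(\pi)+\frac12\sum_{a,c}\pi_a\pi_cP_{ac}\log P_{ac}-\frac d2 .
\end{equation}
We show that this is the function in Theorem~\ref{thm:main}.

Given $Y\in\bR^r$ and probability vectors $m_1,\dots,m_k$, belief propagation outputs the probability vector
\begin{equation}\label{eq:BP}
m(a)=\frac1{Z_\bullet}\pi_a\re^{Y(a)-d_a}\prod_{i=1}^k(Pm_i)_a ,
\end{equation}
where $Z_\bullet$ is the normalizing constant. Let $\Lambda$ be a law on probability vectors with mean $\pi$. Write $\int_\Lambda$ for $\sum_{k\ge0}\frac1{k!}\int\omega_\lambda(\mathrm dY)\prod_{i\le k}\Lambda(\mathrm dm_i)$, so that $\int_\Lambda Z_\bullet=1$. Let $\sB\Lambda$ be the law of $m$ under the density $Z_\bullet$, and set
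\[
\cB(\Lambda)\deq\int_\Lambda Z_\bullet\log Z_\bullet-\frac12\iint(m^\top Pm')\log(m^\top Pm')\,\Lambda(\mathrm dm)\Lambda(\mathrm dm')+\frac d2 .
\]

\begin{lemma}\label{lem:fixed}
If $\sB\Lambda=\Lambda$, then $\cB(\Lambda)\le\phi(\lambda)$.
\end{lemma}

\begin{proof}
On the planted tree, give each vertex $v$ at depth $R$ a conditionally independent vector with law $m(\sigma_v)\Lambda(\mathrm dm)/\pi_{\sigma_v}$, and apply \eqref{eq:BP} toward the root. Since $\sB\Lambda=\Lambda$, the resulting laws are consistent in $R$. They define vectors $m_{u\to v}$ on all edges directed toward the root, and \eqref{eq:BP} then defines them on the other directed edges. The result is unimodular, because the two sides of the root edge are generated independently by the same rule, given the labels of its endpoints.

Let $y_v$ consist of $Y_v$ and all vectors entering $v$, and let $b_v$ be the output of \eqref{eq:BP} on these inputs. By Bayes' rule, given $B$ and $y_B$, the labels $\sigma_B$ form the Markov chain with marginals $b_v$ and pair marginals proportional to $m_{u\to v}(a)P_{ac}m_{v\to u}(c)$. The same holds on $B_e$. These pair marginals satisfy the optimality conditions for $\gamma(b_u,b_v)$. As in \eqref{eq:HRS}, we get $S(b)=H_R(\sigma\mid y)$ for all $R$, and Lemma~\ref{lem:euler} gives $S(b)\le h(\lambda)$.

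It remains to identify $S(b)+\cE(\sigma)$. Direct substitution gives
\begin{align*}
H(b_o)+\langle b_o,\log\pi+Y_o\rangle&=\log Z_\bullet+\sum_ab_o(a)d_a-\sum_{w\sim o}\langle b_o,\log Pm_{w\to o}\rangle,\\
\psi(b_o,b_w)&=\langle b_o,\log Pm_{w\to o}\rangle+\langle b_w,\log Pm_{o\to w}\rangle-\log(m_{o\to w}^\top Pm_{w\to o}).
\end{align*}
Take expectations, multiply the second line by $d/2$, and add. Since $\bE b_o=\pi$, this gives $S(b)+\cE(\sigma)=\cB(\Lambda)$.
\end{proof}

\begin{lemma}\label{lem:local}
For every $\kappa>0$, there is a local rule, using auxiliary random increments, that turns labelings into beliefs and has the following property for some $R$ and $\epsilon>0$. With high probability over $(G,Y)$, for every $\tau$ satisfying the hypothesis of Corollary~\ref{cor:local}, the output $b$ satisfies $\Phi(b)\ge(\phi(\lambda)-\kappa)n$ with probability $1-o(1)$ over the increments.
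\end{lemma}

\begin{proof}
Let $A=A^*$ be the tail message of the planted tree. Let $m^t$ be the posterior of the root label of a half-tree given $A^t$, computed with prior $\pi$. For $t<0$, it is obtained by \eqref{eq:BP} from the vectors $m^{t-j_i}$ of the children. By reverse martingale convergence, the posteriors given $A$ also satisfy \eqref{eq:BP}. The corresponding beliefs $b_o^*=\bP(\sigma_o=\cdot\mid Y_o,k,A_1,\dots,A_k)$ have Bethe entropy
\[
S(b^*)=H(\sigma_o\mid Y_o,k,A_1,\dots,A_k)-\frac d2I(\sigma_o;\sigma_w\mid A,A').
\]
The branches are independent and identically distributed given $\sigma_o$ and $k$. Therefore
\[
V_x(\fh)=dC,\qquad V_z(A)=d\,I(A;\sigma_o)-I(\sigma_o;A_1,\dots,A_k\mid Y_o,k).
\]
Since $A,\sigma_w,\sigma_o,A'$ is a Markov chain,
\[
I(\sigma_o;\sigma_w\mid A,A')=C-2I(A;\sigma_o)+I(A;A').
\]
Substituting into \eqref{eq:Sigma} gives $S(b^*)=\Sigma_x(\fh)-\Sigma_z(A)$, which is $h(\lambda)$ by Proposition~\ref{prop:tail}. The vertex and pair marginals of $b^*$ are posterior laws of $\sigma$, so the value of \eqref{eq:Phimu} for $b^*$ is $h(\lambda)+\cE(\sigma)=\phi(\lambda)$.

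Now approximate $b^*_o$ in $L^1$ by a continuous function of the labels, fields and increments in a finite ball, and use this function as the rule. The claim follows from the continuity of $H$ and $\psi$, the uniform integrability of the degrees and fields, and the law of large numbers over the increments.
\end{proof}

The matching upper bound uses the scheme of Aizenman, Sims and Starr \cite{ASS} together with pinning \cite{Mon}, as in \cite{CKPZ,DMo}.

\begin{lemma}\label{lem:ASS}
We have $\limsup_n\frac1n\bE\log Z\le\phi(\lambda)$.
\end{lemma}

\begin{proof}
Let $\theta$ be uniform on $\{0,\dots,\Theta-1\}$, and condition all entropies on $(\theta,\sigma_1,\dots,\sigma_\theta)$. Write $G_n$ for the graph on $n$ vertices and set $F_n\deq\bE|E(G_n)|\log n-H(G_n,Y)$. Then $|F_n-\bE\log Z|\le\Theta\log r$, so it suffices to bound $F_{n+1}-F_n$. Below, $o(1)$ refers to $n\to\infty$ followed by $\Theta\to\infty$.

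Let $G'$ be the restriction of $G_{n+1}$ to $[n]$, and let $N$ be the neighborhood of vertex $n+1$. We may couple so that $G'$ arises from $G_n$ by deleting each edge with probability $1/(n+1)$. Let $\cF$ be generated by $G'$, $Y_1,\dots,Y_n$ and the revealed labels. Let $m_v$ be the posterior of $\sigma_v$ given $\cF$, and let $\Lambda_n$ be the empirical law of the $m_v$. Its mean converges to $\pi$ in probability. For distinct $v_0,\dots,v_k>\Theta$, exchangeability and the chain rule over $\theta$ give
\begin{equation}\label{eq:pin}
I(\sigma_{v_0};\sigma_{v_1},\dots,\sigma_{v_k}\mid\cF)\le\frac{k\log r}\Theta .
\end{equation}
Thus any fixed number of typical labels are asymptotically independent given $\cF$.

By the chain rule,
\[
F_{n+1}-F_n=\frac d2(\log n+1)-H(G'\mid G_n)+H(G_n\mid\cF)-H(N,Y_{n+1}\mid\cF)+o(1).
\]
The deletions are independent, so $H(G'\mid G_n)=\frac d2(\log n+1)+o(1)$. Given $\cF$, a non-edge $uv$ of $G'$ belongs to $G_n$ with probability $(1+O(1/n))\,\bE[P_{\sigma_u\sigma_v}\mid\cF]/n^2$. Subadditivity of entropy and \eqref{eq:pin} give
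\[
H(G_n\mid\cF)\le d\log n+\frac d2-\frac12\bE\iint(m^\top Pm')\log(m^\top Pm')\,\Lambda_n(\mathrm dm)\Lambda_n(\mathrm dm')+o(1).
\]
For a set $M$ of size $k$, the conditional density of $(N,Y_{n+1})$ at $(M,Y)$ is $(n+1)^{-k}$ times
\[
\bE\Big[\sum_a\pi_a\re^{Y(a)}\prod_{v\in M}P_{a\sigma_v}\prod_{v\in[n]\setminus M}\Big(1-\frac{P_{a\sigma_v}}{n+1}\Big)\Bigm|\cF\Big].
\]
The last product converges to $\re^{-d_a}$ in probability. By \eqref{eq:pin}, for a uniform $M$ the display is asymptotically $Z_\bullet$ with inputs $(m_v)_{v\in M}$. Its logarithm is $O(1+k+\|Y\|)$, so dominated convergence gives
\[
H(N,Y_{n+1}\mid\cF)=d\log n-\bE\int_{\Lambda_n}Z_\bullet\log Z_\bullet+o(1).
\]
Altogether, $F_{n+1}-F_n\le\bE\cB(\Lambda_n)+o(1)$.

It remains to show that any limit $\Lambda$ in law of $\Lambda_n$ is almost surely a fixed point. Let $m_v^+$ be the posterior given $(\cF,N,Y_{n+1})$. By \eqref{eq:pin} and Bayes' rule, $m_v^+-m_v\to0$ in probability for a uniform $v\le n$, and the conditional law of $m^+_{n+1}$ given $\cF$ is asymptotically $\sB\Lambda_n$. The vertices $\Theta+1,\dots,n+1$ are exchangeable in $G_{n+1}$. Comparing vertex $n+1$ with a uniform one, we find that for all continuous $f_1,f_2$,
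\[
\bE\Big[f_1(\Lambda)\int f_2\,\mathrm d(\sB\Lambda)\Big]=\bE\Big[f_1(\Lambda)\int f_2\,\mathrm d\Lambda\Big].
\]
Hence $\sB\Lambda=\Lambda$ almost surely, and Lemma~\ref{lem:fixed} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:value}
For every $\lambda\ge0$, both $\frac1n\log Z$ and $\frac1n\max\Phi$ converge in probability to $\phi(\lambda)$. The function $\phi$ is convex. If it is differentiable at $\lambda>0$, then
\[
\bE\|p_1\|^2\longrightarrow q\deq2\phi'(\lambda)-1 .
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:local} with $\tau=\sigma$, together with \eqref{eq:upper}, shows that with high probability
\[
\phi(\lambda)-o(1)\le\tfrac1n\max\Phi\le\tfrac1n\log Z+o(1).
\]
The variables $\frac1n\log Z$ are uniformly integrable, as $|\log Z|=O(n+|E|+\sum_v\|Y_v\|)$. Lemma~\ref{lem:ASS} then gives both limits, and also $\frac1n\bE\log Z\to\phi(\lambda)$. By Gaussian integration by parts,
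\[
\frac{\mathrm d}{\mathrm d\lambda}\frac1n\bE\log Z=\bE p_1(\sigma_1)+\frac{\bE\langle p_1,\xi_1\rangle}{2\sqrt\lambda}=\frac{1+\bE\|p_1\|^2}2 .
\]
This is nondecreasing in $\lambda$, because weaker side information can be simulated from stronger side information. So $\phi$ is a limit of convex functions, and the derivatives converge wherever $\phi'$ exists.
\end{proof}

\section{Identifying the minimizers}

Fix $\lambda>0$ at which $\phi$ is differentiable. Write $\Phi_{\lambda'}$ for the functional built from the same $(G,\sigma,\xi)$ at strength $\lambda'$. Call a limit point \emph{optimal} if $\Phi(\mu)=\ell=\phi(\lambda)$ and, for every rational $\lambda'>0$, we have $\frac1n\max\Phi_{\lambda'}\to\phi(\lambda')$ uniformly on its events. By Proposition~\ref{prop:calibration}, a sample $\tau$ from an optimal limit point makes $(T,\tau,Y)$ a planted tree.

\begin{lemma}\label{lem:overlap}
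At an optimal limit point, $\bE b_o(\sigma_o)=q$.
\end{lemma}

\begin{proof}
Put $\rho\deq\bE b_o(\sigma_o)$ and $\chi\deq\bE\langle b_o,\xi_o\rangle$. Evaluating $\Phi_{\lambda'}$ at the same beliefs $b$ gives
\[
\phi(\lambda)+(\lambda'-\lambda)\rho+(\sqrt{\lambda'}-\sqrt\lambda)\chi\le\phi(\lambda').
\]
Letting $\lambda'\to\lambda$ from both sides, we obtain
\[
\rho+\frac\chi{2\sqrt\lambda}=\phi'(\lambda)=\frac{1+q}2 .
\]
On the other hand, since $(T,\tau,Y)$ is planted,
\[
\lambda\rho+\sqrt\lambda\,\chi=\bE\langle b_o,Y_o\rangle=\bE Y_o(\tau_o)=\lambda .
\]
Eliminating $\chi$ gives $\rho=q$.
\end{proof}

\begin{lemma}\label{lem:norm}
At an optimal limit point, $\bE\|b_o\|^2\le q$.
\end{lemma}

\begin{proof}
Since $(T,\tau,Y)$ is planted, we have $\cE(\tau)=\cE(\sigma)$, and so $S(b)=h(\lambda)$. For $\epsilon>0$, let $Y'_v\deq\epsilon e_{\tau_v}+\sqrt\epsilon\,\xi_v'$ with fresh Gaussian noise. Then $(T,\tau,Y+Y')$ is the planted tree at strength $\lambda+\epsilon$. With $y=(b,Y)$, the chain rule gives
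\[
H_R(\tau\mid y,Y')=H_R(\tau\mid y)+H_R(Y'\mid\tau,y)-H_R(Y'\mid y).
\]
The first term on the right is $S(b)$, by \eqref{eq:HRS}. The second is $H(Y_o'\mid\tau_o)$, by independence of the noise. By Lemma~\ref{lem:euler}, we have $H_R(Y'\mid y)\le H(Y'_o\mid b_o)$, and the upper limit of the left-hand side is at most $h(\lambda+\epsilon)$. Hence
\[
h(\lambda)-h(\lambda+\epsilon)\le I(\tau_o;Y_o'\mid b_o)\le\frac\epsilon2\big(1-\bE\|b_o\|^2\big).
\]
The last step is the Gaussian capacity bound, since the covariance of $e_{\tau_o}$ given $b_o$ has trace $1-\|b_o\|^2$. By \eqref{eq:phi}, $h'(\lambda)=\phi'(\lambda)-1=-(1-q)/2$. Divide by $\epsilon$ and let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first part is Proposition~\ref{prop:value}. For the second, fix $\epsilon>0$. We claim that there is $\kappa>0$ such that, with high probability, all $b$ with $\Phi(b)\ge\max\Phi-\kappa n$ satisfy
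\begin{equation}\label{eq:two}
\frac1n\sum_vb_v(\sigma_v)\ge q-\epsilon,\qquad\frac1n\sum_v\|b_v\|^2\le q+\epsilon .
\end{equation}
Otherwise, for each $\kappa=1/i$, the probability of failure does not tend to zero. Intersect the failure events with the high probability events from Proposition~\ref{prop:value} and diagonalize. This gives an optimal limit point that contradicts Lemma~\ref{lem:overlap} or Lemma~\ref{lem:norm}.

The set of near-maximizers is determined by $(G,Y)$. With high probability, \eqref{eq:two} holds for all of them with conditional probability $1-o(1)$ given $(G,Y)$. Taking the conditional expectation of the first inequality, we see that with high probability all of them satisfy
\begin{equation}\label{eq:bp}
\frac1n\sum_v\langle b_v,p_v\rangle\ge q-2\epsilon .
\end{equation}
Since $\|p_v\|^2\ge2\langle b_v,p_v\rangle-\|b_v\|^2$, it follows that $\frac1n\sum_v\|p_v\|^2\ge q-5\epsilon$ with high probability. This holds for every $\epsilon$, and the mean of the left-hand side tends to $q$. Therefore $\frac1n\sum_v\|p_v\|^2\to q$ in probability. Combining this with \eqref{eq:two} and \eqref{eq:bp} gives
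\[
\frac1n\sum_v\|b_v-p_v\|^2\le(q+\epsilon)-2(q-2\epsilon)+(q+\epsilon)=6\epsilon
\]
for all near-maximizers, with high probability. Take $\epsilon=\delta/6$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:opt}]
If $\hat\sigma_v$ maximizes $b_v$, then $\max_ap_v(a)-p_v(\hat\sigma_v)\le2\|b_v-p_v\|$. Averaging over $v$ and using \eqref{eq:main} gives the first claim. For the second, note that $|\psi|\le\max_{a,c}|\log P_{ac}|$. Changing $\epsilon n$ edges thus changes $\Phi$ by $O(\epsilon n)$, uniformly in $b$. A maximizer for the altered graph is therefore a near-maximizer for $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
Take $\kappa$ from Theorem~\ref{thm:main} with $\delta/2$ in place of $\delta$, and take the rule from Lemma~\ref{lem:local} with $\kappa/2$. For every $\tau$ as in the statement, its output is within mean square distance $\delta/2$ of the posterior marginals, with probability $1-o(1)$ over the increments. Let $f$ be the average of the rule over the increments, and apply Jensen's inequality.
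\end{proof}

\end{document}
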